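\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\FF}{\ensuremath{\mathbb F}}
\newcommand{\RR}{\ensuremath{\mathbb R}}
\newcommand{\ZZ}{\ensuremath{\mathbb Z}}
\newcommand{\EE}{\ensuremath{\mathbb E}}
\newcommand{\G}{\ensuremath{\mathcal G}}
\newcommand{\V}{\ensuremath{\mathcal V}}
\newcommand{\Ent}{\mathrm H}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}

\title{The number of integral graphs\\ and of graphs with a given spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the fraction of graphs on $n$ vertices that are integral (i.e., have only integer eigenvalues) is at most $2^{-n^{5/3-o(1)}}$. This improves the exponent in the bound $2^{-cn^{3/2}}$ of Costello and Williams (2016). We derive the result from an upper bound on the number of graphs with an arbitrary prescribed spectrum. In particular, no spectrum is shared by more than a $2^{-n^{4/3-o(1)}}$ fraction of all graphs.
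\end{abstract}

\section{Introduction}

Call a graph \emph{integral\/} when its adjacency matrix has only integer eigenvalues. The question of which graphs are integral goes back to Harary and Schwenk \cite{HS}. Complete answers are known in highly structured classes, such as Cayley multigraphs over abelian groups \cite{BM} and over hamiltonian groups \cite{DKMS}. For graphs in general no characterization is in sight, and the most basic form of the question is how many integral graphs there are.

We identify a simple graph on the vertex set $[n]=\{1,\dots,n\}$ with its adjacency matrix. The set of these matrices is denoted by $\G_n$, and we put $N=\binom n2$, so that $|\G_n|=2^N$. Logarithms are to base $2$. Passing to isomorphism classes increases the fractions considered below by a factor of at most $n!$, which is negligible in our results.

Ahmadi, Alon, Blake and Shparlinski \cite{AABS} proved that the fraction of integral graphs is $2^{-\Omega(n)}$. The best bound known to us is the following.

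\begin{theorem}[Costello, Williams \cite{CW}]
\label{thm:CW}
There is a constant $c>0$ such that, for all large $n$, at most $2^{N-cn^{3/2}}$ graphs in $\G_n$ are integral.
\end{theorem}

The exponent $3/2$ has a geometric meaning. The real symmetric matrices with given eigenvalues $\lambda$ of multiplicities $m_\lambda$ form a manifold of codimension $\sum_\lambda\binom{m_\lambda+1}{2}$. Most eigenvalues of a graph are $O(\sqrt n)$, so an integer spectrum forces this codimension to be at least of order $n^{3/2}$. Thus Theorem \ref{thm:CW} gains a constant factor for each equation, which is all that can be expected from codimension alone when the variables take only two values. Our first result goes beyond this.

\begin{theorem}
\label{thm:integral}
For all large $n$, the number of integral graphs in $\G_n$ is at most
$$2^{\,N-n^{5/3}/(\log n)^{14}}.$$
\end{theorem}

The method needs neither integer nor repeated eigenvalues, and it bounds the size of every family of cospectral graphs.

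\begin{theorem}
\label{thm:any}
For all large $n$ and every polynomial $f$, the number of graphs in $\G_n$ with characteristic polynomial $f$ is at most
$$2^{\,N-n^{4/3}/(\log n)^{11}}.$$
\end{theorem}

We know of no earlier bound of the form $2^{N-n^{1+c}}$, with $c>0$, for this number. Arguments that expose one row of a random matrix cannot produce probabilities below $2^{-n}$, and exponential bounds may already be difficult, as for the singularity probability \cite{CJMS}. Koval and Kwan \cite{KK} found exponentially many graphs that are determined by their spectrum, and Xiang \cite{Xiang} recently showed that almost all graphs are determined by their spectrum together with that of the complement. Theorem \ref{thm:any} is of a different kind, since it concerns the worst spectrum.

Both theorems are special cases of one statement, in which the parameter $b$ measures the multiplicities.

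\begin{theorem}
\label{thm:main}
There is an $n_0$ such that the following holds for all integers $n\ge n_0$ and $1\le b\le n^{9/10}$. Let $f=\prod_\lambda(x-\lambda)^{m_\lambda}$ be a polynomial of degree $n$, where $\lambda$ runs over distinct real numbers, and suppose that
\begin{equation}
\label{eq:hyp}
   \sum_\lambda\min\{b-1,m_\lambda\}\le \frac{n}{(\log n)^2}.
\end{equation}
Then at most $2^{\,N-(bn^2)^{2/3}/(\log n)^{11}}$ graphs in $\G_n$ have characteristic polynomial $f$.
\end{theorem}

Let us outline the proof. Fix $k$ vertices of a graph $A$. The numbers of walks of length $O(n/k)$ between them, with a little extra data, determine $A$ up to $2^{o(n^2)}$ possibilities (Section \ref{sect:moments}). These numbers are integers with $O((n/k)\log n)$ digits. They are also quadratic functions of $kn$ real parameters, namely the entries of the eigenvectors at the chosen vertices. If we can confine the parameters to a set of dimension $o(kn/\log n)$, then only $2^{o(n^2)}$ graphs remain. The equations that confine them come from cospectral mates of $A$ that differ from $A$ only between the chosen vertices (Section \ref{sect:perturbations}). A very large cospectral family supplies such mates, and their differences from $A$ reveal only $o(n^2)$ bits about $A$. This gives a contradiction (Section \ref{sect:main}). The required properties of random graphs are collected in Section \ref{sect:typical}, and Theorems \ref{thm:integral} and \ref{thm:any} are deduced in Section \ref{sect:special}.

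\section{Typical graphs}
\label{sect:typical}

Until the end of Section \ref{sect:main}, we let $n$, $b$ and $f$ be as in Theorem \ref{thm:main}, with $n$ sufficiently large. All implied constants are absolute. Set
\begin{gather*}
  L=\lceil\log n\rceil,\qquad \delta=L^{-2},\qquad t=2\bigl\lceil (bn^2)^{1/3}L^{-5}\bigr\rceil,\\
  k_0=16L^{11}t,\qquad s=\lceil L^2k_0/b\rceil,\qquad k=2k_0+sb.
\end{gather*}
Since $1\le b\le n^{9/10}$, we have
\begin{equation}
\label{eq:parameters}
  t\ge\max\{b,n^{3/5}\},\qquad k_0\le\delta k,\qquad k\le 32L^{13}t\le n^{0.99},\qquad st^2=O(n^2/L^2).
\end{equation}

For $A\in\G_j$ and a prime $p$, let $\gamma_p(A)$ be the least number of generators of $\FF_p^{\,j}$ as a module over $\FF_p[x]$, where $x$ acts as $A$. By the rational canonical form, $\gamma_p(A)$ is the largest nullity of $A-\alpha I$ for $\alpha\in\overline{\FF}_p$. In particular, for a nonzero $g\in\FF_p[x]$, the nullity of $g(A)$ is at most $\gamma_p(A)\deg g$.

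If $U$ is a list of $0/1$ vectors, or a matrix with such columns, we define the \emph{walk space}
$$W_h(A,U)=\mathrm{span}_{\FF_2}\{A^ju : u\in U,\ 0\le j<h\}.$$
The real span of the same integer vectors has dimension at least $\dim W_h(A,U)$. A nonempty set $T\subseteq[n]$ is identified with the list of standard basis vectors $e_v$ $(v\in T)$, and we put $\ell(T)=\lceil 2n/|T|\rceil$. We say that $A\in\G_n$ is \emph{typical\/} if the following conditions hold:
\begin{enumerate}
\item[(T1)] $\gamma_p(A)\le 2t$ for every prime $p$.
\item[(T2)] For every nonempty $T\subseteq[n]$, the space $W_{\ell(T)+1}(A,T)$ has codimension at most $2t\ell(T)$ in $\FF_2^{\,n}$.
\end{enumerate}
Both conditions are invariant under relabelling the vertices.

We start with a form of the vertex exposure argument of Costello, Tao and Vu \cite{CTV}.

\begin{lemma}
\label{lem:nullity}
Let $A'$ be a fixed graph, let $\alpha$ be an element of a field, and suppose that $A'-\alpha I$ has nullity at most $2u$. Let $A$ be a uniformly random extension of $A'$ by $u$ new vertices. Then $A-\alpha I$ has nullity at least $2u$ with probability at most $2^{u-u^2/2}$.
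\end{lemma}

\begin{proof}
Add the vertices one at a time. Each step changes the nullity by at most one. By symmetry of the matrix, the nullity decreases unless the neighbourhood vector of the new vertex lies in the current column space. A subspace of dimension $\rho$ contains at most $2^\rho$ vectors with entries $0$ and $1$, because some $\rho$ coordinates determine the others (cf.\ \cite{Od}). So if the current nullity is at least $u$, it fails to decrease with probability at most $2^{-u}$.

If the final nullity is at least $2u$, then the nullity is at least $u$ throughout, and it fails to decrease in at least $u/2$ steps. There are at most $2^u$ choices for the set of these steps.
\end{proof}

In the next proof, an exposed submatrix supplies a short list of primes that need attention. This device is taken from Nguyen and Wood \cite{NW}.

\begin{proposition}
\label{prop:typical}
All but at most $2^{N-t^2/10}$ graphs in $\G_n$ are typical.
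\end{proposition}

\begin{proof}
Choose $A\in\G_n$ uniformly. Let $\mathcal E$ be the event that every induced subgraph of $A$ has $\gamma_2<t$. If $\mathcal E$ fails, take a minimal induced subgraph with $\gamma_2\ge t$, witnessed by $\alpha\in\overline{\FF}_2$, and delete its last $t/2$ vertices. The remaining graph $A'$ has $\gamma_2(A')<t$, and $\alpha$ is one of its at most $n$ eigenvalues. By Lemma \ref{lem:nullity} with $u=t/2$, the event $\mathcal E$ fails with probability at most $2^n\, n\,2^{t/2-t^2/8}$.

Suppose that $\mathcal E$ holds and (T1) fails for a prime $p$. Take the least $j$ such that the subgraph on $[j]$ has $\gamma_p\ge2t$, witnessed by $\alpha\in\overline{\FF}_p$, and let $A'$ be the subgraph on $[j-t]$. Then $t\le\gamma_p(A')<2t$, and $\alpha$ is an eigenvalue of $A'$ modulo $p$. Since $\gamma_2(A')<t$, there is a list of fewer than $t$ vectors $u$ with entries $0$ and $1$ such that the matrix with columns $(A')^iu$, $0\le i<n$, has an odd minor of order $j-t$. Fix one such minor for each $A'$. Its absolute value is at most $n!\,n^{n^2}\le2^{n^3}$, and it is divisible by $p$ because $\gamma_p(A')\ge t$. Hence $A'$ leaves at most $n^3$ choices for $p$, and then at most $n$ for $\alpha$. By Lemma \ref{lem:nullity} with $u=t$, summed over $j$, this case has probability at most $n^5\,2^{t-t^2/2}$.

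For (T2), fix $T$, write $\ell=\ell(T)$, and condition on the subgraph $A'$ induced on $[n]\setminus T$. We may assume that $\gamma_2(A')<t$, as otherwise $\mathcal E$ fails. The neighbourhoods in $[n]\setminus T$ of the vertices $v\in T$ are independent uniform vectors $y_v$. Induction on the exponent shows that
$$W_{\ell+1}(A,T)\supseteq \FF_2^{\,T}\oplus W_\ell\bigl(A',(y_v)_{v\in T}\bigr).$$
Expose the vectors $y_v$ one at a time. Let $W$ be the walk space $W_\ell$ of $A'$ and the vectors exposed so far, and suppose that its codimension is at least $2t\ell$. For a nonzero $g\in\FF_2[x]$ of degree less than $\ell$, the next vector $y_v$ makes $g(A')y_v$ uniform on a subspace of codimension at most $(t-1)\ell$. So $g(A')y_v\in W$ with probability at most $2^{-(t+1)\ell}$. Summing over $g$, we see that $y_v$ increases $\dim W$ by $\ell$, except with probability at most $2^{-t\ell}$. Such an increase can happen at most $n/\ell\le|T|/2$ times. Therefore the final codimension exceeds $2t\ell$ with probability at most $2^{|T|}2^{-t\ell|T|/2}\le2^{n-tn}$.

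There are fewer than $2^n$ sets $T$. Since $n^{3/5}\le t\le n$, the sum of all these probabilities is at most $2^{-t^2/10}$.
\end{proof}

We shall need a version of Hal\'asz's inequality \cite{Ha}, in the form given by Ferber, Jain and Zhao \cite{FJZ}. We include the short proof.

\begin{lemma}
\label{lem:Halasz}
Let $q$ be even and let $R$ be the disjoint union of finite sets $T_1,\dots,T_q$. Let $a_v\in\RR^t$ $(v\in R)$ be such that $\{a_v:v\in T_j\}$ spans $\RR^t$ for every $j$. If $x$ is uniform in $\{0,1\}^R$, then $\Pr(\sum_v x_va_v=a)\le q^{-t/2}$ for every $a\in\RR^t$.
\end{lemma}

\begin{proof}
Let $\chi$ be a Haar-random character of the discrete group generated by $a$ and all $a_v$. The probability equals $\EE\,\overline{\chi(a)}\prod_v\frac12(1+\chi(a_v))$. Take absolute values, and keep only $t$ factors from each $T_j$, corresponding to a basis of $\RR^t$. The values of $\chi$ on such a basis are independent and uniform on the unit circle. H\"older's inequality now gives the bound $\bigl(2^{-q}\binom{q}{q/2}\bigr)^t\le q^{-t/2}$.
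\end{proof}

\begin{lemma}
\label{lem:orthogonal}
Let $B\in\G_n$ be typical, let $\V$ be an orthonormal set of real eigenvectors of $B$, and let $z\in\RR^n$. Let $R\subseteq[n]$ have $k_0$ elements, and let $x$ be a uniformly random $0/1$ vector supported on $R$. Then $z-x$ is orthogonal to at least $\delta n$ members of\/ $\V$ with probability at most $2^{-t}$.
\end{lemma}

\begin{proof}
Split $R$ into $q=16L^4$ sets $T_1,\dots,T_q$ of size $L^7t$, and put $\ell=\ell(T_j)\le 3n/(L^7t)$. Suppose that the restrictions to $T_j$ of the vectors in some $\V'\subseteq\V$ span a space of dimension at most $t$. The orthogonal projection $\Pi$ onto the span of $\V'$ commutes with $B$, and the vectors $\Pi e_v$ $(v\in T_j)$ span a space of dimension at most $t$. Hence $\Pi$ maps the real span of the vectors $B^ie_v$ $(v\in T_j,\ 0\le i\le\ell)$ onto a space of dimension at most $t(\ell+1)$. By (T2),
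\begin{equation}
\label{eq:few}
   |\V'|\le t(\ell+1)+2t\ell\le4t\ell\le\frac{\delta n}{2q}.
\end{equation}

Call an ordered $t$-tuple from $\V$ \emph{admissible\/} if, for every $j$, its restrictions to $T_j$ are linearly independent. By Lemma \ref{lem:Halasz}, the expected number of admissible tuples all of whose members are orthogonal to $z-x$ is at most $n^tq^{-t/2}$. If $z-x$ is orthogonal to at least $\delta n$ members of $\V$, then there are at least $(\delta n/2)^t$ such tuples, since (\ref{eq:few}) excludes at most $\delta n/2$ candidates for each successive member. By Markov's inequality, the probability of this is at most $(2/(\delta\sqrt q))^t=2^{-t}$.
\end{proof}

\section{Walk moments}
\label{sect:moments}

Let $K=[k]$ and $h=\ell(K)+1$, so that $h\le4n/k$. A \emph{frame\/} for $A\in\G_n$ is an $n\times(k+4t)$ matrix $U$ with entries $0$ and $1$, whose first $k$ columns are $e_1,\dots,e_k$, and which satisfies $W_{2h}(A,U)=\FF_2^{\,n}$.

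\begin{lemma}
\label{lem:frame}
Every typical graph has a frame.
\end{lemma}

\begin{proof}
We work over $\FF_2$. Start with the list $e_1,\dots,e_k$ and append $2t$ module generators of $\FF_2^{\,n}$, which exist by (T1). Write $W_j$ for the walk spaces of the current list. By (T2), $W_h$ has codimension at most $2th$.

If $W_{2h}\ne\FF_2^{\,n}$, then $W_{2h}$ is not $A$-invariant, so $A^{2h}u\notin W_{2h}$ for some $u$ in the list. It follows that $A^ju\notin W_j$ for every $j\le2h$. Hence $A^hu,\dots,A^{2h-1}u$ are linearly independent modulo $W_h$, and appending $A^hu$ to the list increases $\dim W_h$ by $h$. After at most $2t$ such steps we have $W_{2h}=\FF_2^{\,n}$. Any remaining columns are filled with zeros.
\end{proof}

The \emph{moments\/} of a graph $A$ with a frame $U$ are the matrices $U\tp A^jU$ for $0\le j<4h$. Their entries are integers between $0$ and $n^{4h}$. The next lemma shows that they nearly determine $A$. Passing from equal walk counts to an orthogonal matrix, and studying that matrix one prime at a time, is the approach of Wang and Xu \cite{WX} to generalized cospectrality.

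\begin{lemma}
\label{lem:moments}
For any given sequence of matrices, at most $2^n\,n!\,n^{8htn}$ typical graphs have a frame with this sequence of moments.
\end{lemma}

\begin{proof}
Fix one such graph $A$ with its frame $U$. Let $\Gamma\subseteq\ZZ^n$ be the lattice generated by the columns of all $A^jU$, $j\ge0$, and let $\Gamma^*$ be its dual lattice. Both are $A$-invariant. The lattice $\Gamma$ contains $n$ independent vectors of squared length at most $n^{4h}$. By Hadamard's inequality, the $\ZZ[x]$-module $\Gamma^*/\Gamma$ therefore has at most $n^{4hn}$ elements.

Let $A'$ be a typical graph with a frame $U'$ and the same moments. The columns of the matrices $A^jU$, $0\le j<2h$, span $\RR^n$, and they have the same Gram matrix as the columns of the matrices $(A')^jU'$. So there is an orthogonal matrix $O$ with $O(A')^jU'=A^jU$ for $0\le j<2h$. The bilinear forms of $A$ and $OA'O\tp$ agree on this spanning set, since their values are entries of the moments. Thus $OA'O\tp=A$.

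It follows that $\Gamma'=O\ZZ^n$ is an $A$-invariant lattice containing $\Gamma$. Inner products in $\Gamma'$ are integers, so $\Gamma'\subseteq\Gamma^*$. The finite module $M=\Gamma'/\Gamma$ is a quotient of $\ZZ^n$ with $x$ acting as $A'$. By (T1), $M/pM$ has $2t$ generators for each prime $p$. Lift them to the $p$-primary component $M_p$ of $M$. The submodule $M_0$ generated by the lifts satisfies $M_p=M_0+pM_p$, and iteration gives $M_p=M_0$. Adding corresponding generators over all $p$, we see that $M$ has $2t$ generators.

Consequently, there are at most $(n^{4hn})^{2t}$ choices for the submodule $M$ of $\Gamma^*/\Gamma$, and hence for $\Gamma'$. The columns of $O$ form one of the $2^nn!$ ordered orthonormal bases of $\Gamma'$, and $O$ determines $A'$.
\end{proof}

\section{Cospectral perturbations}
\label{sect:perturbations}

Let $B$ be a real symmetric $n\times n$ matrix with eigenspaces $V_\lambda$ and orthogonal projections $\Pi_\lambda$ onto them. For $Y\in\RR^{n\times b}$, we define the \emph{defect\/}
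$$\partial(B,Y)=\dim\bigl\{Z\in\RR^{n\times b}:\ \Pi_\lambda(YZ\tp+ZY\tp)\Pi_\lambda=0\mbox{ for every }\lambda\bigr\}.$$
It counts the directions $Z$ for which the perturbation $YZ\tp+ZY\tp$ preserves the spectrum of $B$ to first order. Note that $\partial(OBO\tp,OY)=\partial(B,Y)$ for orthogonal $O$.

\begin{observation}
\label{obs:defect}
Let $y_1,\dots,y_b$ be the columns of\/ $Y$, and let $V_{\lambda,j}=V_\lambda\cap\{y_1,\dots,y_{j-1}\}^\perp$. Then
\begin{equation}
\label{eq:defect}
  \partial(B,Y)=\sum_{j=1}^b\Bigl(n-\sum_{\lambda:\ y_j\not\perp V_{\lambda,j}}\dim V_{\lambda,j}\Bigr).
\end{equation}
\end{observation}

\begin{proof}
Fix $\lambda$, and let $m=\dim V_\lambda$ and $\rho={\rm rank}\,\Pi_\lambda Y$. The image of the map $Z\mapsto\Pi_\lambda(YZ\tp+ZY\tp)\Pi_\lambda$ consists of the symmetric bilinear forms on $V_\lambda$ whose restriction to $V_{\lambda,b+1}$ is zero. Its dimension is $m+(m-1)+\dots+(m-\rho+1)$. These summands are the numbers $\dim V_{\lambda,j}$ for those $j$ with $y_j\not\perp V_{\lambda,j}$. The map depends only on $\Pi_\lambda Z$, so the ranks for different $\lambda$ add up.
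\end{proof}

To turn a bound on dimension into a count, we use the case of the zeroth Betti number in the main theorem of \cite{BPR}.

\begin{theorem}[Basu, Pollack, Roy \cite{BPR}]
\label{thm:BPR}
Let $V\subseteq\RR^a$ be a real algebraic set of real dimension at most $\Delta$, defined by polynomials of degree at most $D$. Then any $\sigma$ real polynomials of degree at most $D$ take at most
$$\sum_{j=0}^{\Delta}\binom{\sigma}{j}4^j\,D(2D-1)^{a-1}$$
different sign vectors in $\{-,0,+\}^\sigma$ on $V$.
\end{theorem}

\begin{lemma}
\label{lem:values}
Let $F:\RR^a\to\RR^{a'}$ and $\Phi:\RR^a\to\RR^c$ be polynomial maps of degree at most $e$, where $e\ge1$. Let $\Delta<a$ and $\tau$ be non-negative integers, and let $V_0$ be the set of zeros $P$ of $F$ with $\dim\ker dF(P)\le\Delta$. Then
$$\bigl|\Phi(V_0)\cap\{0,1,\dots,\tau\}^c\bigr|\le\bigl(4c(\tau+1)+1\bigr)^\Delta(4ae)^{a+1}.$$
\end{lemma}

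\begin{proof}
Let $\psi$ be the sum of the squares of the minors of order $a-\Delta$ of the Jacobian of $F$. The set
$$V=\{(P,z)\in\RR^{a+1}: F(P)=0,\ z\psi(P)=1\}$$
is the graph of $1/\psi$ over $V_0$, and it is defined by polynomials of degree at most $2ae$. By the implicit function theorem, $V_0$ is locally contained in a manifold of dimension $\Delta$. So $V$ has real dimension at most $\Delta$. Apply Theorem \ref{thm:BPR} to the $c(\tau+1)$ polynomials $\Phi_i-j$, where $1\le i\le c$ and $0\le j\le\tau$. Different values of $\Phi$ in $\{0,\dots,\tau\}^c$ give different sign vectors, and the bound follows.
\end{proof}

Now partition $K$ into sets $R,C,J_1,\dots,J_s$ with $|R|=|C|=k_0$ and $|J_i|=b$. Let $Q_i$ be the set of vertex pairs with one end in $R$ and the other in $C\cup J_i$.

\begin{proposition}
\label{prop:count}
For $1\le i\le s$, let $E_i$ be a fixed real symmetric $n\times n$ matrix supported on $Q_i$, and let $Y_i$ be the $n\times b$ matrix formed by its columns in $J_i$. There are at most $2^{O(n^2/L)}$ typical graphs $A$ such that
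\begin{enumerate}
\item[\rm (i)] $A,A+E_1,\dots,A+E_s$ all have characteristic polynomial $f$, and
\item[\rm (ii)] $\sum_{i=1}^s\partial(A+E_i,Y_i)\le8\delta kn$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda$ be a fixed diagonal matrix with characteristic polynomial $f$, and let $g=\prod_\lambda(x-\lambda)$. Let $\overline E_i$ be the $K\times K$ block of $E_i$, padded with zeros to order $k+4t$. For $P\in\RR^{n\times(k+4t)}$, define
$$F(P)=\Bigl(g\bigl(\Lambda+P\overline E_iP\tp\bigr)\Bigr)_{1\le i\le s},\qquad
  \Phi(P)=\bigl(P\tp\Lambda^jP\bigr)_{0\le j<4h}.$$
These maps have degree at most $2n$, and they do not depend on $A$.

Let $A$ be a typical graph satisfying (i) and (ii), and let $U$ be a frame for it, as provided by Lemma \ref{lem:frame}. Choose an orthogonal matrix $O$ with $OAO\tp=\Lambda$, and put $P=OU$. Then $\Phi(P)$ is the sequence of moments of $A$ and $U$. Since $E_i=U\overline E_iU\tp$, the matrix
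$$B_i=\Lambda+P\overline E_iP\tp=O(A+E_i)O\tp$$
is symmetric with characteristic polynomial $f$. Thus $F(P)=0$.

We next bound the kernel of $dF(P)$. Let $Z$ be an element of this kernel whose columns outside $J_1\cup\dots\cup J_s$ vanish, and let $Z_i$ consist of its columns in $J_i$. The derivative of $B_i$ in the direction $Z$ is
$$\dot B_i=Z\overline E_iP\tp+P\overline E_iZ\tp=Z_i(OY_i)\tp+(OY_i)Z_i\tp.$$
Let $\Pi_\lambda$ be a spectral projection of $B_i$. Multiplying the derivative of $g(B_i)$ by $\Pi_\lambda$ on both sides gives $g'(\lambda)\Pi_\lambda\dot B_i\Pi_\lambda$. This must vanish, and $g'(\lambda)\ne0$. So $Z_i$ lies in a fixed space of dimension $\partial(B_i,OY_i)=\partial(A+E_i,Y_i)$. We have required $2k_0+4t\le3\delta k$ columns of $Z$ to vanish, and therefore
$$\dim\ker dF(P)\le3\delta kn+8\delta kn=11\delta kn.$$

Apply Lemma \ref{lem:values} with $a=n(k+4t)$, $c=4h(k+4t)^2$, $e=2n$, $\tau=n^{4h}$ and $\Delta=\lfloor11\delta kn\rfloor$. Since $h\le4n/k$, the logarithm of the number of moment sequences that arise is
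$$O(\delta kn\cdot hL+knL)=O(n^2/L).$$
By Lemma \ref{lem:moments}, the logarithm of the number of typical graphs with any one of these sequences is $O(nL+n^2Lt/k)$. This is also $O(n^2/L)$, because $t\le\delta k$.
\end{proof}

\section{Graphs with a given spectrum}
\label{sect:main}

Let $\mathcal S$ be the set of typical graphs with characteristic polynomial $f$. It is invariant under relabelling the vertices. In this section we assume, for a contradiction, that
\begin{equation}
\label{eq:large}
   |\mathcal S|\ge2^{N-t^2}.
\end{equation}
We produce the perturbations $E_i$ by an entropy version of dependent random choice (see \cite{FS} for that method). Shannon entropy is denoted by $\Ent$.

Choose $A\in\mathcal S$ uniformly. Given $A$, choose $B_1,\dots,B_s$ independently, with $B_i$ uniform among the members of $\mathcal S$ that agree with $A$ outside $Q_i$. Let $E_i=B_i-A$, and let $Y_i$ consist of the columns of $E_i$ in $J_i$. Write $A|_{Q_i}$ for the entries of $A$ in $Q_i$, and $A_i^{\rm out}$ for its other entries. Conditionally on $A_i^{\rm out}$, the graphs $A$ and $B_i$ are independent and identically distributed. By (\ref{eq:large}),
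\begin{equation}
\label{eq:local}
  \Ent\bigl(A|_{Q_i}\bigm|A_i^{\rm out}\bigr)=\Ent(A)-\Ent(A_i^{\rm out})\ge|Q_i|-t^2.
\end{equation}
Let $\Xi$ record the subgraph of $A$ induced on $K$, together with $B_1|_{Q_1},\dots,B_s|_{Q_s}$. Then $\Xi$ determines $E_1,\dots,E_s$.

\begin{lemma}
\label{lem:information}
$\Ent(A\mid\Xi)\ge N-O(n^2/L^2)$.
\end{lemma}

\begin{proof}
We have $\Ent(\Xi)\le k^2+\sum_i|Q_i|$. By the conditional independence of the $B_i$ and by (\ref{eq:local}), we also have $\Ent(\Xi\mid A)\ge\sum_i(|Q_i|-t^2)$. Hence
$$\Ent(A\mid\Xi)=\Ent(A)+\Ent(\Xi\mid A)-\Ent(\Xi)\ge N-t^2-k^2-st^2,$$
and (\ref{eq:parameters}) gives the claim.
\end{proof}

\begin{lemma}
\label{lem:small defect}
For every $i$, we have $\EE\,\partial(B_i,Y_i)\le4\delta bn$.
\end{lemma}

\begin{proof}
View $A|_{Q_i}$ as a matrix with rows indexed by $R$ and $k_0+b$ columns indexed by $C\cup J_i$. A permutation of the vertices in $C\cup J_i$ preserves the distribution of $A$, permutes these columns, and permutes the entries of $A_i^{\rm out}$ among themselves. So the entropy $\eta(j)$ of any $j$ columns, conditional on $A_i^{\rm out}$, depends only on $j$. Conditioning does not increase entropy, so $\eta$ is concave, and $\eta(0)=0$. Let $x_1,\dots,x_b$ be the columns indexed by $J_i$, extended by zeros outside $R$. By (\ref{eq:local}),
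\begin{equation}
\label{eq:columns}
  \Ent(x_1,\dots,x_b\mid B_i)=\eta(b)\ge\frac{b}{k_0+b}\,\eta(k_0+b)\ge bk_0-\frac{bt^2}{k_0}.
\end{equation}

The $j$th column of $Y_i$ is $y_j=z_j-x_j$, where $z_j$ is determined by $B_i$. Form the spaces $V_{\lambda,j}$ of Observation \ref{obs:defect} for $B_i$ and $Y_i$. Let $\V_j$ be the union over $\lambda$ of orthonormal bases of the spaces $V_{\lambda,j}$, chosen as a function of $B_i,x_1,\dots,x_{j-1}$. Say that $j$ is \emph{bad\/} if $y_j$ is orthogonal to at least $\delta n$ members of $\V_j$. The graph $B_i$ is typical. By Lemma \ref{lem:orthogonal}, once $B_i,x_1,\dots,x_{j-1}$ are given, at most $2^{k_0-t}$ values of $x_j$ make $j$ bad. Hence
$$\Ent(x_j\mid B_i,x_1,\dots,x_{j-1})\le1+k_0-t\Pr(j\mbox{ is bad}).$$
Summing over $j$ and comparing with (\ref{eq:columns}), we find that the expected number of bad indices is at most $b(1/t+t/k_0)\le\delta b$.

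A bad index contributes at most $n$ to (\ref{eq:defect}). For every $j$, the hypothesis (\ref{eq:hyp}) gives
$$n-\sum_\lambda\dim V_{\lambda,j}\le\sum_\lambda\min\{b-1,m_\lambda\}\le2\delta n.$$
If $j$ is not bad, then the spaces $V_{\lambda,j}$ orthogonal to $y_j$ have total dimension less than $\delta n$, so $j$ contributes at most $3\delta n$. The expected defect is thus at most $\delta bn+3\delta bn$.
\end{proof}

The two lemmas are incompatible with Proposition \ref{prop:count}, as we now show.

\bigskip

\noindent{\it Proof of Theorem \ref{thm:main}. }
Assume (\ref{eq:large}). The random graph $A$ and the matrices $E_i$ always satisfy condition (i) of Proposition \ref{prop:count}. Since $sb\le k$, Lemma \ref{lem:small defect} and Markov's inequality show that condition (ii) holds with probability at least $1/2$. If (ii) holds and $\Xi$ is given, then the proposition leaves at most $2^{O(n^2/L)}$ possibilities for $A$. If (ii) fails, there are at most $2^N$. Therefore
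$$\Ent(A\mid\Xi)\le1+O(n^2/L)+N/2.$$
For large $n$ this contradicts Lemma \ref{lem:information}, so $|\mathcal S|<2^{N-t^2}$.

By Proposition \ref{prop:typical}, the number of all graphs with characteristic polynomial $f$ is at most $2^{N-t^2}+2^{N-t^2/10}$. Since $t^2\ge(bn^2)^{2/3}L^{-10}$, this is at most $2^{N-(bn^2)^{2/3}/(\log n)^{11}}$ for large $n$.
\hfill$\Box$

\section{Some special cases}
\label{sect:special}

It remains to choose $b$ for the spectra of interest and to count these spectra.

\subsection{Arbitrary spectra}

\noindent{\it Proof of Theorem \ref{thm:any}. }
We may assume that $f$ is the characteristic polynomial of some graph in $\G_n$. For $b=1$ the left-hand side of (\ref{eq:hyp}) is zero, so Theorem \ref{thm:main} applies.
\hfill$\Box$

\bigskip

In particular, two independent uniformly random graphs on $n$ vertices are cospectral with probability at most $2^{-n^{4/3-o(1)}}$.

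\subsection{Integral graphs}

\noindent{\it Proof of Theorem \ref{thm:integral}. }
Let $f$ be the characteristic polynomial of an integral graph in $\G_n$. Put
$$b=\lceil\sqrt n/(\log n)^4\rceil,\qquad \theta=2\sqrt n\,\log n.$$
The sum of the squares of the eigenvalues is twice the number of edges, and so is less than $n^2$. Hence at most $n^2/\theta^2$ eigenvalues, counted with multiplicity, have absolute value greater than $\theta$. The others are integers and take at most $2\theta+1$ values. For large $n$ we get
$$\sum_\lambda\min\{b-1,m_\lambda\}\le\frac{n^2}{\theta^2}+(2\theta+1)(b-1)
  \le\frac{n}{4(\log n)^2}+\frac{5n}{(\log n)^3}\le\frac{n}{(\log n)^2}.$$
By Theorem \ref{thm:main}, at most $2^{N-n^{5/3}/(\log n)^{41/3}}$ graphs have characteristic polynomial $f$. The spectrum of an integral graph is a multiset of $n$ integers of absolute value less than $n$, so there are at most $\binom{3n-2}{n}\le2^{3n}$ choices for $f$. Summing over them proves the theorem.
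\hfill$\Box$

\subsection{Graphs with few distinct eigenvalues}

The same argument applies when the multiplicities are large for other reasons.

\begin{corollary}
\label{cor:few}
If $n$ is large and $n^{1/10}\le d\le n^{3/4}/(\log n)^6$, then the number of graphs in $\G_n$ with at most $d$ distinct eigenvalues is at most $2^{\,N-n^2d^{-2/3}/(\log n)^{13}}$.
\end{corollary}

\begin{proof}
Condition (\ref{eq:hyp}) holds with $b=\lceil n/(d(\log n)^2)\rceil\le n^{9/10}$. So each such spectrum belongs to at most $2^{N-n^2d^{-2/3}/(\log n)^{37/3}}$ graphs. The minimal polynomial has degree at most $d$ and integer coefficients of absolute value at most $(2n)^d$, and there are at most $n^d$ choices for the multiplicities. Hence there are $2^{O(d^2\log n)}$ such spectra. Finally, $d^2\log n\le n^2d^{-2/3}/(\log n)^{15}$.
\end{proof}

We do not expect the exponents $5/3$ and $4/3$ to be optimal. To treat a family of density $2^{-t^2}$, our argument resamples a rectangle whose sides exceed $t$. It then needs more than $t/b$ cospectral mates, each of which may reveal $t^2$ bits, and so it stops when $t^3$ is close to $bn^2$. In particular, it does not decide whether the fraction of integral graphs is at most $2^{-cn^2}$ for some $c>0$.

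\end{document}
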